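\documentclass[12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\mathscr{R}}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Pointwise gradient bounds for elliptic equations\\ with general nonlinearities:\\ the optimal remainder condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Modica-type bound for bounded entire solutions of
$\dv(\Phi'(|\nabla u|^2)\nabla u)=f(u)+g(\nabla u,Su)$, where $S$ is an arbitrary operator.
The sign condition on the remainder required by Cavaterra, Dipierro, Farina, Gao and Valdinoci is replaced by a negative lower bound, with the best constant in every dimension $n\ge2$.

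We need no bound on $g$ or on $Su$. For Lipschitz solutions the operator only has to be elliptic, and for operators of power type at infinity no Lipschitz bound is assumed. The derivative of $g$ in the gradient variable may grow like $o(\log|x|)$, and this rate is sharp. We also describe the case of equality.
\end{abstract}

\section{Introduction}

This paper determines how far one can weaken the hypotheses of a pointwise gradient bound for the equation
\begin{equation}\label{EQ}
\dv\big(\Phi'(|\nabla u|^2)\nabla u\big)=f(u)+g(\nabla u,Su)\qquad\text{in }\R^n .
\end{equation}
Here $S$ is any operator sending functions to vector valued functions, so the source may depend on the position, on higher derivatives and on nonlocal quantities.

The prototype is Modica's inequality $|\nabla u|^2\le 2F(u)$ for bounded entire solutions of $\Delta u=F'(u)$ with $F\ge0$, see \cite{M}. It was extended to quasilinear operators by Caffarelli, Garofalo and Seg\`ala \cite{CGS}. Farina and Valdinoci \cite{FV} admitted sources depending on $x$, $u$ and $\nabla u$, provided that a certain remainder is nonnegative. Cavaterra, Dipierro, Farina, Gao and Valdinoci \cite{CDFGV} treated \eqref{EQ} under a condition of the same kind.

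Other developments concern equations with more symmetry. Andrews and Xiong \cite{AX} compare solutions of isotropic equations with one-dimensional ones by a two-point method, and Gazoulis \cite{G} applies $P$-functions to fully nonlinear equations such as Pucci's. Sharp dimension-dependent comparisons with radial solutions, in the spirit of Kr\"oger \cite{K}, were recently obtained on manifolds in \cite{EGM,Sun,HW} for classes of sources depending on $u$ alone. These results do not cover the general source in \eqref{EQ}, for which \cite[Theorem 1.2]{CDFGV} is the strongest statement that we know.
\medskip

Our setting is as follows. Let $n\ge2$ (a solution on the line can be regarded as a solution in the plane). We take $\Phi\in C([0,\infty))\cap C^3((0,\infty))$ with $\Phi(0)=0$, and we always assume ellipticity:
\begin{equation}\label{ELL}
\Phi'(r)>0\quad\text{and}\quad\Lambda(r):=2r\Phi''(r)+\Phi'(r)>0\qquad\text{for all }r>0.
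\end{equation}
We suppose that $f\in C^1(\R)$ and that $g=g(\zeta,\eta)$ is $C^1$ in $(\R^n\setminus\{0\})\times\R^{N-n}$. A \emph{solution} is a $C^1$ function $u$ such that, in the open set $\{\nabla u\neq0\}$, $u$ is $C^3$, the map $Su=(S^{[1]}u,\dots,S^{[N-n]}u)$ is $C^1$, and \eqref{EQ} holds. The operator $S$ enters only through the map $x\mapsto Su(x)$.

When arguments are omitted, $f$ is evaluated at $u$, the function $g$ and its derivatives at $(\nabla u,Su)$, and $\Phi$, $\Phi'$, $\Lambda$ at $|\nabla u|^2$. Given a primitive $F$ of $f$, the $P$-function is
\[
P:=2\Phi'\,|\nabla u|^2-\Phi-2F(u),
\]
with $P=-2F(u)$ at critical points. The remainder of \cite{CDFGV} is defined in $\{\nabla u\ne0\}$ by
\begin{equation}\label{REM}
\RR:=2|\nabla u|^2\bigg(-\frac{fg}{\Phi'}+\sum_{j=1}^{N-n}g_{\eta_j}\,\nabla(S^{[j]}u)\cdot\nabla u+\frac{f\,g_\zeta\cdot\nabla u}{\Lambda}\bigg).
\end{equation}

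Theorem 1.2 of \cite{CDFGV} states that $P\le0$, with $F$ normalized by $\inf F(u)=0$, provided that:
\begin{itemize}
\item[(a)] $\RR\ge0$;
\item[(b)] $g$ is bounded, and $Su$ is bounded and uniformly H\"older continuous;
\item[(c)] $\Phi$ is of $p$-Laplace or mean curvature type (Assumptions A and B there);
\item[(d)] both $u$ and $\nabla u$ are bounded;
\item[(e)] $g_\zeta$ is bounded for bounded $\zeta$.
\end{itemize}
We remove (b) and (c), and we weaken (a), (d) and (e). The role of $\RR$ is taken by the larger quantity
\begin{equation}\label{REMN}
\RR_n:=\RR+\frac{2}{n-1}\,\frac{g^2\,|\nabla u|^2}{\Phi'} .
\end{equation}
The bound on $\nabla u$ will be unnecessary whenever
\begin{equation}\label{INF}
0<\liminf_{r\to\infty}\frac{\Lambda(r)}{\Phi'(r)}\le\limsup_{r\to\infty}\frac{\Lambda(r)}{\Phi'(r)}<\infty .
\end{equation}
This holds for any finite sum of $p$-Laplacians with exponents larger than $1$, and it puts no restriction on the degeneracy at $r=0$.

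\begin{thm}\label{MAIN}
Let $u$ be a bounded solution of \eqref{EQ}, and let $F$ be the primitive of $f$ with $\inf_{\R^n}F(u)=0$. Assume that
\begin{gather}
\RR_n\ge0\quad\text{in }\{\nabla u\ne0\},\label{H1}\\
\liminf_{R\to\infty}\ \frac1{\log R}\ \sup_{B_R\cap\{|\nabla u|\ge s\}}\frac{|g_\zeta|}{|\nabla u|\,\Phi'}=0\quad\text{for every }s>0,\label{H2}\\
\text{either $\nabla u$ is bounded or \eqref{INF} holds},\label{H3}
\end{gather}
where $\sup\varnothing:=0$. Then
\begin{equation}\label{GRAD}
2\Phi'(|\nabla u|^2)|\nabla u|^2-\Phi(|\nabla u|^2)\le2F(u)\qquad\text{in }\R^n.
\end{equation}
\end{thm}

Condition \eqref{H2} holds if $|g_\zeta|\le K(|x|)\,(1+|\nabla u|\Phi')$ with $K$ nondecreasing and $K(R)=o(\log R)$. It thus allows natural growth in the gradient together with unbounded coefficients.

Theorem \ref{MAIN} follows from an estimate on finite balls, which is uniform with respect to $g$ and $S$.

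\begin{thm}\label{LOCAL}
Assume \eqref{INF}, and let $\delta,L_0>0$. There is $C=C(n,\Phi,\delta,L_0)$ with the following property. Let $K\ge1$ and $R\ge e^{CK}$. Let $u$ be a solution in $B_R$, and $F$ a primitive of $f$, such that $|u|\le L_0$, $|f(u)|\le L_0$ and $0\le F(u)\le L_0$. If
\[
\RR_n\ge0\quad\text{and}\quad|g_\zeta|\le K|\nabla u|\,\Phi'\qquad\text{in }\{P>\delta\},
\]
then $P(0)\le2\delta$.
\end{thm}

One might hope that a condition on the remainder alone implies \eqref{GRAD} for bounded solutions. This is false. None of the three hypotheses of Theorem \ref{MAIN} can be omitted, and both the constant in \eqref{REMN} and the rate in \eqref{H2} are optimal.

\begin{thm}\label{SHARP}
For every $n\ge2$, in each of the following situations there is a smooth bounded solution of an equation of the form \eqref{EQ} for which \eqref{GRAD} fails.
\begin{itemize}
\item[(i)] $\Phi(r)=r$, conditions {\rm(b)--(e)} hold, and $\RR+\vartheta g^2|\nabla u|^2\ge0$, where $\vartheta>\frac2{n-1}$ is prescribed.
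\item[(ii)] $\Phi(r)=r$, $\RR\ge0$, $\nabla u$ and $g(\nabla u,Su)$ are bounded, and $|g_\zeta|\le\varepsilon\log(2+|x|)$, where $\varepsilon>0$ is prescribed.
\item[(iii)] $\Phi(r)=2\sqrt{1+r}-2$, $\RR\ge0$, and $g_\zeta(\nabla u,Su)$ is bounded.
\end{itemize}
\end{thm}

The operator in (iii) violates the lower bound in \eqref{INF}. We do not know whether the upper bound in \eqref{INF} is needed.

Here is a family of equations for which \eqref{H1} can be checked without any knowledge of $u$ or $f$.

\begin{cor}\label{DRIFT}
Let $b\in C^1(\R^n,\R^n)$ satisfy $|b(x)|=o(\log|x|)$ at infinity and
\begin{equation}\label{CD}
e\cdot Db(x)\,e+\frac{(b(x)\cdot e)^2}{n-1}\ge0\qquad\text{for all }x,e\in\R^n .
\end{equation}
Then \eqref{GRAD} holds for every bounded solution of
$\dv(\Phi'\nabla u)=f(u)+\Phi'\,b\cdot\nabla u$
that satisfies \eqref{H3}.
\end{cor}

Condition \eqref{CD} is the nonnegativity of the Bakry--\'Emery tensor of effective dimension $1$, studied by Wylie \cite{W}. It is satisfied by $b(x)=\alpha x/(1+|x|^2)$ for all $\alpha\ge n-1$. By contrast, (a) leads to $Db\ge0$, which no nonzero field vanishing at infinity can satisfy.

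The rigidity result in \cite{CDFGV} concerns points at which $F(u)$ vanishes. We treat equality in \eqref{GRAD} at the remaining points. When $g=0$, one expects one-dimensional solutions, as in \cite{CGS}. Under \eqref{H1} radial solutions appear as well, although no symmetry is assumed on $g$ or $S$.

\begin{thm}\label{RIGID}
In the setting of Theorem \ref{MAIN}, suppose that equality holds in \eqref{GRAD} at some point of a connected component $\Omega$ of $\{\nabla u\ne0\}$. Then $P=\RR_n=0$ in $\Omega$.

If $n\ge3$, then $\Omega=\{d\in I\}$ for an open interval $I$, and $u$ is a function of $d$ in $\Omega$, where either $d(x)=e\cdot x$ for a unit vector $e$, or $d(x)=|x-x_*|$ for a point $x_*$.

If $\RR\ge0$ in $\Omega$, then the first alternative holds for every $n\ge2$, and $g(\nabla u,Su)=0$ in $\Omega$.
\end{thm}

The radial alternative does occur, and the restriction $n\ge3$ is necessary, see Remark \ref{PLANE}.
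\medskip

The constant in \eqref{REMN} comes from the trace inequality for the second fundamental form of the level sets, a device familiar from \cite{K,Sun,HW}. The difficulty is that this uses up the entire square of the mean curvature $H$ of the level sets. What remains is an inequality for $P$ with a drift proportional to $H\nu$, where $\nu$ is the unit normal. Without a bound on $g$, this drift is not controlled, and the compactness argument of \cite{M,CGS,CDFGV} is not available.

We use instead two classical identities for $\nu$ (the first underlies integral formulas for foliations, see \cite{BLR}). Up to a term of size $|\nabla P|$, the field $H\nu$ has divergence bounded below by a quantity that we can absorb, and it is itself the divergence of a bounded matrix. Consequently a truncation of $P$ lies in a De Giorgi class, with constants independent of $H$. The weak Harnack inequality of DiBenedetto and Trudinger \cite{DT} then gives a growth lemma. We iterate it at the scale $1/|\nabla u|$, much as in the doubling argument of \cite{PQS}.

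Section \ref{S2} contains the differential identities and Section \ref{S3} the growth lemma. Theorems \ref{MAIN} and \ref{LOCAL} are proved in Section \ref{S4}, Theorem \ref{SHARP} and Corollary \ref{DRIFT} in Section \ref{S5}, and Theorem \ref{RIGID} in Section \ref{S6}.

\section{Identities for the $P$-function}\label{S2}

In this section we derive an exact equation for $P$ in terms of the geometry of the level sets. For $s>0$, put
\[
a(s):=s\Phi'(s^2),\qquad E(s):=sa(s)-\tfrac12\Phi(s^2).
\]
By \eqref{ELL}, we have $a>0$, $a'(s)=\Lambda(s^2)>0$ and $E'(s)=sa'(s)>0$. Since $a$ is increasing, $E$ extends continuously by $E(0)=0$. We write
\[
w:=|\nabla u|,\qquad Z:=\tfrac12P=E(w)-F(u),
\]
and abbreviate $a=a(w)$, $a'=a'(w)$. The function $Z$ is continuous. In $\{w>0\}$ it is $C^2$, and there we set
\[
\nu:=\frac{\nabla u}{w},\quad \Pi:=\mathrm{Id}-\nu\otimes\nu,\quad A:=\frac{\Pi\,D^2u\,\Pi}{w},\quad H:=\operatorname{tr}A,\quad A^\circ:=A-\frac{H}{n-1}\Pi .
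\]
Thus $|A|^2=|A^\circ|^2+H^2/(n-1)$. Differentiating $Z$ gives
\begin{equation}\label{DW}
a'\,\nabla w=f\nu+\frac{\nabla Z}{w}.
\end{equation}
Finally, we define
\begin{equation}\label{XJ}
X:=\frac{\Pi\nabla w}{w}=\frac{\Pi\nabla Z}{w^2a'},\qquad\sigma:=\frac{\partial_\nu Z}{wa},\qquad J:=X+\sigma\nu ,
\end{equation}
where $\partial_\nu:=\nu\cdot\nabla$. All these quantities are $C^1$ in $\{w>0\}$.

\begin{lem}\label{ID}
If $u$ is a solution, then in $\{w>0\}$ we have
\begin{align}
\dv J&=\frac{\RR_n}{2w^3a}+|A^\circ|^2-\frac{2H\sigma+n\sigma^2}{n-1}+\frac{g_\zeta\cdot\nabla Z}{waa'},\label{I1}\\
\dv(H\nu-X)&=\frac{n-2}{n-1}H^2-|A^\circ|^2,\label{I2}\\
\dv(\nu\otimes\nu)&=H\nu+X.\label{I3}
\end{align}
\end{lem}

\begin{proof}
Since $D^2u\,\nu=\nabla w$, we have
\begin{equation}\label{DNU}
\partial_j\nu_i=\frac{(\Pi D^2u)_{ij}}{w}=A_{ij}+X_i\nu_j .
\end{equation}
Hence $\dv\nu=H$ and $\partial_\nu\nu=X$, which gives \eqref{I3}. Moreover,
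\begin{equation}\label{DIVX}
\dv X=\partial_\nu H+\sum_{i,j}\partial_i\nu_j\,\partial_j\nu_i=\partial_\nu H+|A|^2 .
\end{equation}
Subtracting this from $\dv(H\nu)=\partial_\nu H+H^2$ proves \eqref{I2}.

Let $\gamma(x):=g(\nabla u(x),Su(x))$ and $k:=\gamma/a$. Equation \eqref{EQ} reads $a'\partial_\nu w+aH=f+\gamma$. By \eqref{DW} we have $a'\partial_\nu w=f+a\sigma$, so that
\begin{equation}\label{KK}
k=H+\sigma\qquad\text{and}\qquad\partial_\nu k=\frac{\partial_\nu\gamma-fk}{a}-k\sigma .
\end{equation}
The chain rule and \eqref{DW} give
\[
w\,\partial_\nu\gamma=\sum_jg_{\eta_j}\nabla(S^{[j]}u)\cdot\nabla u+\frac{g_\zeta\cdot(f\nabla u+\nabla Z)}{a'} .
\]
Inserting this into \eqref{REM}, and using $\Phi'=a/w$, we obtain
\begin{equation}\label{RINT}
\frac{\RR}{2w^3}=\partial_\nu\gamma-fk-\frac{g_\zeta\cdot\nabla Z}{wa'} .
\end{equation}
By \eqref{REMN} and \eqref{KK}, it follows that
\[
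\frac{\RR_n}{2w^3a}+\frac{g_\zeta\cdot\nabla Z}{waa'}=\partial_\nu k+k\sigma+\frac{k^2}{n-1}.
\]
On the other hand, \eqref{DIVX} and \eqref{KK} yield
\[
\dv J=\partial_\nu k+H\sigma+\frac{H^2}{n-1}+|A^\circ|^2 .
\]
Subtracting the last two identities and using $k=H+\sigma$, we get \eqref{I1}.
\end{proof}

\section{A growth lemma for the $P$-function}\label{S3}

We now show that, where the equation is uniformly elliptic, $Z$ must increase by a definite amount within a fixed distance. We use the weak Harnack inequality for De Giorgi classes in the following form.

\begin{lem}[{\cite[Theorem 2]{DT}}]\label{WH}
Let $\Gamma>0$, and let $v\ge0$ be a locally Lipschitz function in a ball $B_{4r}\subset\R^n$. Suppose that
\[
\int_{B_\rho(x)}|\nabla(\ell-v)_+|^2\le\frac{\Gamma}{(\rho'-\rho)^2}\int_{B_{\rho'}(x)}(\ell-v)_+^2
\]
whenever $\ell>0$, $0<\rho<\rho'$ and $B_{\rho'}(x)\subset B_{4r}$. Then there are $q,C>0$, depending only on $n$ and $\Gamma$, such that
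$r^{-n}\int_{B_{2r}}v^q\le C\inf_{B_r}v^q$.
\end{lem}

\begin{prop}\label{GROW}
For every $L\ge1$ there are $R_0,C_0>0$, depending only on $n$ and $L$, with the following property. Let $K\ge1$, and let $u$ be a solution in $B_{R_0}$ with $|u|\le L$ and $|f(u)|\le L$. Suppose that
\begin{equation}\label{UNIF}
w,\ a(w),\ a'(w)\in[1/L,L],\qquad|g_\zeta|\le K,\qquad\RR_n\ge0
\end{equation}
in the set $\{Z>Z(0)-1/L\}$. Then
\[
\sup_{B_{R_0}}Z> Z(0)+e^{-C_0K}.
\]
\end{prop}

\begin{proof}
The constants $c,C>0$ below depend only on $n$ and $L$. We may assume that $M:=\sup_{B_{R_0}}Z$ is finite. For a number $\theta\in(0,\frac1{2L}]$ to be fixed in Step 1, and for $0<\ell\le\theta$, let
\[
Z_\ell:=(Z-M+\ell)_+ .
\]
Then $0\le Z_\ell\le\ell$. The relatively closed set $\{Z\ge M-\ell\}$ is contained in the open set $\{Z>Z(0)-1/L\}$. Hence the product of $Z_\ell$ with any function that is $C^1$ in $\{w>0\}$, extended by zero, is locally Lipschitz in $B_{R_0}$.
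\medskip

\noindent\emph{Step 1: an integral inequality that does not contain $H$.} We claim that, if $\theta=\theta(n,L)$ is small, then
\begin{equation}\label{MASTER}
\int\xi\big(|\nabla Z_\ell|^2+Z_\ell^2\big)\le C\int\big(K\xi+|\nabla\xi|\big)Z_\ell|\nabla Z_\ell|+C\int\big(|\nabla\xi|+|D^2\xi|\big)Z_\ell^2
\end{equation}
for every nonnegative $\xi\in C_c^\infty(B_{R_0})$.

Let $\omega(t):=2-e^{2L^4(t-L)}$. We evaluate $\omega$ and its derivatives at $u$. Then $1\le\omega\le2$, $c\le|\omega'|\le C$ and $-\omega''=2L^4|\omega'|$. By \eqref{UNIF}, in $\{Z_\ell>0\}$ we have
\begin{equation}\label{OM}
-\omega''w^2-\frac{\omega'f}{a'}\ge L^2|\omega'|\ge c .
\end{equation}
In the same set, \eqref{DW} and \eqref{XJ} give
\[
J\cdot\nabla Z\ge c|\nabla Z|^2,\qquad|X|+|\sigma|\le C|\nabla Z|,\qquad|\nabla(wa\omega)|\le C(1+|\nabla Z|).
\]
Consider the locally Lipschitz field $Y:=Y_1+Y_2+Y_3$, where
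\[
Y_1:=(n-1)\,wa\,\omega Z_\ell\,J,\qquad Y_2:=\omega Z_\ell^2\,(H\nu-X),\qquad Y_3:=-\omega'Z_\ell^2\,\nabla u .
\]
We compute in $\{Z_\ell>0\}$. For $Y_1$ we use \eqref{I1}, and for $Y_2$ we use \eqref{I2}. For $Y_3$ we use $\Delta u=wH+\partial_\nu w$, \eqref{DW} and \eqref{OM}. The result is
\begin{align*}
\dv Y_1&\ge c|\nabla Z|^2+cZ_\ell|A^\circ|^2-2\omega Z_\ell H\partial_\nu Z-CZ_\ell|\nabla Z|^2-CKZ_\ell|\nabla Z|,\\
\dv Y_2&\ge-2Z_\ell^2|A^\circ|^2+2\omega Z_\ell H\partial_\nu Z+\omega'Z_\ell^2\,wH-CZ_\ell|\nabla Z|^2,\\
\dv Y_3&\ge cZ_\ell^2-\omega'Z_\ell^2\,wH-CZ_\ell|\nabla Z| .
\end{align*}
The terms containing $H$ cancel in the sum. Since $Z_\ell\le\theta$, for small $\theta$ we can absorb $CZ_\ell|\nabla Z|^2$ and $2Z_\ell^2|A^\circ|^2$. Thus
\begin{equation}\label{DIVY}
\dv Y\ge c\big(|\nabla Z_\ell|^2+Z_\ell^2\big)-CKZ_\ell|\nabla Z_\ell| .
\end{equation}
This also holds almost everywhere in $\{Z_\ell=0\}$, where both sides vanish.

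The field $Y$ itself still contains $H$. However, by \eqref{I3},
\[
Y-\dv\big(\omega Z_\ell^2\,\nu\otimes\nu\big)=Y_1+2Y_3-2\omega Z_\ell^2X-2\omega Z_\ell(\partial_\nu Z)\,\nu ,
\]
and the right hand side is bounded by $C(Z_\ell|\nabla Z_\ell|+Z_\ell^2)$. Integrating by parts, twice for the matrix term, we find
\[
\int\xi\,\dv Y\le\int\omega Z_\ell^2\;\nu\cdot D^2\xi\,\nu+C\int|\nabla\xi|\big(Z_\ell|\nabla Z_\ell|+Z_\ell^2\big).
\]
Together with \eqref{DIVY}, this proves \eqref{MASTER}.
\medskip

\noindent\emph{Step 2: two choices of the test function.} Let $0<\rho<\rho'$ and $B_{\rho'}(x)\subset B_{R_0}$. Take $\xi=\chi^2$, where $\chi\in C_c^\infty(B_{\rho'}(x),[0,1])$ equals $1$ on $B_\rho(x)$ and satisfies $|D^j\chi|\le C(\rho'-\rho)^{-j}$ for $j=1,2$. Young's inequality and $K\ge1$ give
\begin{equation}\label{CACC}
\int_{B_\rho(x)}|\nabla Z_\ell|^2\le C\Big(K^2+\frac1{(\rho'-\rho)^2}\Big)\int_{B_{\rho'}(x)}Z_\ell^2 .
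\end{equation}
Next, let $1\le R<R_0/2$. Take $\ell=\theta$ and $\xi\in C_c^\infty(B_{2R},[0,1])$ equal to $1$ on $B_R$, with $|\nabla\xi|+|D^2\xi|\le C/R$. Then
\begin{equation}\label{LARGE}
\int_{B_R}Z_\theta^2\le CK\int_{B_{2R}}|\nabla Z_\theta|+C_*R^{n-1},
\end{equation}
with $C_*=C_*(n,L)$. None of the constants so far depends on $R_0$. We now fix $R=R(n,L)\ge1$ such that
\begin{equation}\label{CHOICE}
\tfrac14\theta^2|B_R|\ge C_*R^{n-1}+1,
\end{equation}
and we set $R_0:=2R+5$.
\medskip

\noindent\emph{Step 3: propagation of smallness.} Suppose, for a contradiction, that $M-Z(0)\le\varepsilon:=e^{-C_0K}$, with $C_0$ large. Let
\[
v:=\theta-Z_\theta=\min\{M-Z,\theta\}.
\]
Then $v\ge0$, $v(0)\le\varepsilon$, and $(\ell-v)_+=Z_\ell$ for $0<\ell\le\theta$. For $\ell>\theta$, the function $(\ell-v)_+$ has the same gradient as $Z_\theta$ and is larger. So, by \eqref{CACC}, Lemma \ref{WH} applies with $r:=1/K$ in each ball $B_{4r}(x)$ with $|x|\le2R$, and with $\Gamma=\Gamma(n,L)$.

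Let $\mathcal A(x)$ be the average of $v^q$ on $B_r(x)$. If $|x|\le 2R$ and $|x'-x|\le r$, Lemma \ref{WH} gives
\[
\mathcal A(x')\le C\inf_{B_r(x)}v^q\le C\min\{\mathcal A(x),\,v(x)^q\}.
\]
Every point of $B_{2R}$ is reached from the origin in at most $2RK+1$ steps of length at most $r$. Therefore $\mathcal A\le e^{CK}\varepsilon^q$ in $B_{2R}$. Covering $B_{2R}$ by at most $CK^n$ balls of radius $r$ centered in it, we deduce that $\int_{B_{2R}}v^q\le e^{CK}\varepsilon^q$. Take $\ell:=\sqrt\varepsilon$, which is at most $\theta/2$ if $C_0$ is large. Chebyshev's inequality gives
\begin{equation}\label{TAU}
\big|B_{2R}\cap\{v\ge\ell\}\big|\le\tau:=e^{CK}\varepsilon^{q/2}.
\end{equation}

\noindent\emph{Step 4: conclusion.} In $\{v<\ell\}$ we have $\nabla Z_\theta=\nabla Z_\ell$ and $Z_\theta\ge\theta/2$. By \eqref{TAU}, and by \eqref{CACC} for the balls $B_{2R}\subset B_{2R+1}$,
\[
\int_{B_{2R}}|\nabla Z_\theta|\le C\|\nabla Z_\ell\|_{L^2(B_{2R})}+\sqrt\tau\,\|\nabla Z_\theta\|_{L^2(B_{2R})}\le CK\big(\sqrt\varepsilon+\sqrt\tau\big).
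\]
Also, $\int_{B_R}Z_\theta^2\ge\frac14\theta^2(|B_R|-\tau)$. Inserting these bounds in \eqref{LARGE} and using \eqref{CHOICE}, we arrive at
\[
1\le\tau+CK^2\big(\sqrt\varepsilon+\sqrt\tau\big).
\]
The right hand side tends to zero as $C_0\to\infty$, uniformly for $K\ge1$. This is a contradiction if $C_0=C_0(n,L)$ is large enough.
\end{proof}

\section{Proofs of Theorems \ref{MAIN} and \ref{LOCAL}}\label{S4}

We begin with the local estimate. The constants of Proposition \ref{GROW} depend on $\Phi$ only through $L$, so the proposition can be applied after rescaling.

\begin{proof}[Proof of Theorem \ref{LOCAL}]
Here constants depend only on $n$, $\Phi$, $\delta$ and $L_0$, and $\simeq$ denotes comparability up to such constants. By \eqref{INF}, $E'=sa'$ is bounded below at infinity, so $E$ is a bijection of $[0,\infty)$. Let $s_0:=E^{-1}(\delta/2)$. There is $m\ge1$ such that $1/m\le sa'(s)/a(s)\le m$ for $s\ge s_0$. In this range $(sa)'\le(m+1)E'$ and $a(s)\le Cs^m$. Hence
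\begin{equation}\label{EA}
E(s)\le sa(s)\le CE(s)\quad\text{and}\quad E(s)\le Cs^{m+1}\qquad\text{for }s\ge s_0 .
\end{equation}

We claim that there is a constant $C_1$ such that, if $z:=Z(x)\ge\delta$, $r:=C_1z^{-1/(m+1)}$ and $B_r(x)\subset B_R$, then
\begin{equation}\label{STEP}
Z(x')\ge\big(1+e^{-C_1K}\big)Z(x)\qquad\text{for some }x'\in B_r(x).
\end{equation}
To prove this, we may assume that $Z\le2z$ in $B_r(x)$. Let $\lambda:=E^{-1}(z)$ and $\mu:=\lambda a(\lambda)$, so that $z\le\mu\le Cz$. In $B_r(x)\cap\{Z>z/2\}$ we have $P>\delta$ and
\[
z/2\le E(w)\le2z+L_0\le Cz .
\]
There $w\ge s_0$, and $wa(w)\simeq\lambda a(\lambda)$ by \eqref{EA}. Since $a$ is increasing, this implies
\begin{equation}\label{COMP}
w\simeq\lambda,\qquad a(w)\simeq a(\lambda),\qquad\lambda a'(w)\simeq a(\lambda).
\end{equation}

The function $\tilde u(y):=u(x+y/\lambda)$ solves \eqref{EQ} with the data
\[
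\tilde\Phi(t):=\frac{\Phi(\lambda^2t)}\mu,\quad\tilde f:=\frac f\mu,\quad\tilde g(\zeta,\eta):=\frac{g(\lambda\zeta,\eta)}\mu,\quad\tilde S\tilde u(y):=Su(x+y/\lambda).
\]
We take $\tilde F:=F/\mu$. Then $\tilde a(s)=a(\lambda s)/a(\lambda)$ and, at corresponding points,
\[
\tilde w=\frac w\lambda,\qquad\tilde Z=\frac Z\mu,\qquad\tilde g_\zeta=\frac{g_\zeta}{a(\lambda)},\qquad\tilde\RR_n=\frac{\RR_n}{\mu\lambda^4}.
\]
If $L\ge2\mu/z$, then $\tilde Z>\tilde Z(0)-1/L$ implies $Z>z/2$. By \eqref{COMP} and $\mu\ge\delta$, the hypotheses of Proposition \ref{GROW} therefore hold for $\tilde u$ in $B_{\lambda r}$, with $LK$ in place of $K$, for a constant $L$ that does not depend on $C_1$. By \eqref{EA} we have $\lambda r\ge cC_1$. Choose $C_1\ge C_0L$ so large that $\lambda r\ge R_0$. The proposition gives $\sup_{B_r(x)}Z>z+\mu e^{-C_1K}$, and \eqref{STEP} follows because $\mu\ge z$.

Now suppose that $Z(0)>\delta$, and put $\varepsilon:=e^{-C_1K}$. Note that
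\[
R_1:=C_1\sum_{j\ge0}\big(\delta(1+\varepsilon)^j\big)^{-1/(m+1)}\le\frac C\varepsilon ,
\]
so $R_1<R$ if the constant in the statement is large enough. Starting from $x_0=0$, we can then apply \eqref{STEP} indefinitely, since all the balls involved are contained in $B_{R_1}$. We obtain points $x_j\in B_{R_1}$ with $Z(x_j)\ge\delta(1+\varepsilon)^j$. This contradicts the continuity of $Z$ on $\overline{B_{R_1}}$. Hence $P(0)=2Z(0)\le2\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
If $\nabla u$ is bounded, we modify $a(s)$ for $s>1+\sup|\nabla u|$, keeping $a\in C^2$ and $a'>0$, so that $a'=1$ near infinity. The corresponding change of $\Phi$ affects no quantity evaluated along $u$. Thus we may assume \eqref{INF} in both cases of \eqref{H3}.

Fix $x_0\in\R^n$ and $\delta>0$, and let $s:=E^{-1}(\delta/2)$. Since $F(u)\ge0$, we have $|\nabla u|\ge s$ in $\{P>\delta\}$. Let $K_R$ be one plus the supremum in \eqref{H2}. Let $C$ be the constant of Theorem \ref{LOCAL}, with $L_0$ a bound for $|u|$, $|f(u)|$ and $F(u)$. By \eqref{H2}, there is a large $R$ such that $e^{CK_R}\le\sqrt R\le R-|x_0|$. Theorem \ref{LOCAL}, applied in $B_{R-|x_0|}(x_0)$, gives $P(x_0)\le2\delta$. As $\delta$ is arbitrary, \eqref{GRAD} follows.
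\end{proof}

\section{Proofs of Theorem \ref{SHARP} and Corollary \ref{DRIFT}}\label{S5}

The first counterexample is a perturbation of a radial solution for which $P$ vanishes identically.

\begin{proof}[Proof of Theorem \ref{SHARP}(i)]
Let $u(x):=(1+|x|^2)^{-1}$ and $Su:=u$. For $t\in[0,1]$, let
\begin{equation}\label{MODEL}
F(t):=2t^3(1-t),\qquad f(t):=6t^2-8t^3,\qquad g(t):=-2(n-1)t^2,
\end{equation}
and extend $f$ and $g$ to smooth bounded functions on $\R$. Here $g$ does not depend on $\zeta$. A direct computation gives $\Delta u=f(u)+g(u)$, $w^2=2F(u)$ and
\[
\frac{\RR}{2w^2}=-fg+w^2g'=-4(n-1)u^4=-\frac{g^2}{n-1}.
\]
So $\RR+\vartheta g^2w^2$ is a continuous function of $u$, positive for $0<u<1$.

Take a nonzero $\chi\in C_c^\infty((0,1))$ with $\chi\ge0$, and replace $F$, $f$, $g$ by $F-\varepsilon\chi$, $f-\varepsilon\chi'$, $g+\varepsilon\chi'$. The equation is unchanged. The quantities $F(u)$ and $\RR+\vartheta g^2w^2$ change by $O(\varepsilon)$, and only where $u\in\operatorname{supp}\chi$. For small $\varepsilon>0$ they remain nonnegative, and $\inf F(u)$ is still zero. But now $P=2\varepsilon\chi(u)$, which is positive somewhere.
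\end{proof}

The other two counterexamples have $f=0$, so that \eqref{GRAD} fails as soon as $u$ is not constant. We construct them in the plane, with coordinates $(x,y)$. Adding dummy variables preserves all the stated properties. Both rest on the following observation.

\begin{lem}\label{BUILD}
Let $\Phi$ be smooth, let $u\in C^\infty(\R^2)$ have no critical points, and put $T:=\dv(\Phi'\nabla u)$. Let $\beta\ge1$ be a function on $\R^2$. Suppose that $\nabla w\ne0$ away from the origin, that $\partial_\nu T(0)>0$, and that $|\nabla T|\le C\beta|\nabla w|$ outside a compact set. Then $u$ solves an equation of the form \eqref{EQ} with $f=0$, $\RR\ge0$ and $|g_\zeta|\le C'\beta$.
\end{lem}

\begin{proof}
Let $\chi\in C_c^\infty(\{\partial_\nu T>0\},[0,1])$ equal $1$ near the origin. Set
\[
b:=(1-\chi)\,\partial_\nu T\,\frac{\nabla w}{|\nabla w|^2},\qquad b_0:=T-b\cdot\nabla u .
\]
These functions are smooth, and $|b|\le C'\beta$. Let $S$ be the constant operator with value $(b,b_0)$, and let $g(\zeta,\eta):=\eta_1\zeta_1+\eta_2\zeta_2+\eta_3$. Then \eqref{EQ} holds and $g_\zeta=b$. By \eqref{RINT} and \eqref{DW},
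\[
\RR=2w^3(\partial_\nu T-b\cdot\nabla w)=2w^3\chi\,\partial_\nu T\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{SHARP}(ii)]
Let $\rho_0$ be large. The constants $c,C$ do not depend on it. For $|x|\le3$, define
\begin{gather*}
\rho(y):=\rho_0+\sqrt{1+y^2},\qquad\beta:=\log\rho,\qquad G(x,\beta):=\frac1\beta\log\big(1+e^{\beta(x^2-3)}\big),\\
Q:=\frac1\rho+G,\qquad V:=\frac1{1+Q},\qquad U(x,y):=\int_0^xV(t,y)\,dt .
\end{gather*}
We have $0\le G-(x^2-3)_+\le1/\beta$, so $c\le V\le1$. Let
\[
u_0(x):=\int_0^x\frac{dt}{1+(t^2-3)_+},\qquad u:=\chi(x)U+(1-\chi(x))u_0,
\]
where $\chi\in C_c^\infty((-3,3))$ equals $1$ on $[-2,2]$. Then $u$ is smooth and bounded. We verify the hypotheses of Lemma \ref{BUILD}, with $T=\Delta u$.

Put $p:=(1+e^{-\beta(x^2-3)})^{-1}\in(0,1)$, which increases with $|x|$. Considering separately the two signs of $x^2-3$, we see that $G\le Cp$ and $\beta G_\beta=(x^2-3)p-G\le0$. Differentiating $\beta G$, we also find
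\[
G_x=2xp,\qquad|G_{xx}|+|G_{x\beta}|\le C\beta p,\qquad|\partial_\beta^jG|\le Cp\quad(j=1,2,3).
\]
Since $Q_y=\rho'(-\rho^{-2}+G_\beta/\rho)$, and $\rho'$, $\rho''$, $\rho'''$ are bounded, it follows that
\[
|\nabla V|\ge c\Big(|x|p+\frac{|\rho'|}{\rho^2}\Big),\qquad|V_{xx}|+|V_{xy}|\le C\beta p,\qquad|V_y|+|U_y|\le\frac{C|\rho'|}\rho,
\]
and, for $j=1,2,3$,
\begin{equation}\label{YDER}
|\partial_y^jV|\le C\Big(\frac1{\rho^2}+\frac p\rho\Big),\qquad|\partial_y^jU|\le C|x|\Big(\frac1{\rho^2}+\frac p\rho\Big).
\end{equation}

\emph{The strip $|x|\le2$.} Here $u=U$, $c\le w\le C$, and $w\nabla w=V\nabla V+U_y\,(V_y,U_{yy})$. By the estimates above, the last term has length at most $C\rho_0^{-1}|\nabla V|$. For large $\rho_0$ we obtain
\[
|\nabla w|\ge c\Big(|x|p+\frac{|\rho'|}{\rho^2}\Big),\qquad|\nabla T|=\big|(V_{xx}+V_{yy},\,V_{xy}+U_{yyy})\big|\le C\Big(\beta p+\frac1{\rho^2}\Big).
\]
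Thus $\nabla w\neq0$ away from the origin. Since $p\le\rho^{-2}$ for $|x|\le1$, we also have $|\nabla T|\le C\beta|\nabla w|$ for $|y|\ge1$. At the origin, $\nu=(1,0)$, $\nabla Q=0$, $Q_{xx}=2p\le2\rho^{-3}$ and $Q_{yy}\le-\rho^{-2}$. Hence $\partial_\nu T=\Delta V=-V^2\Delta Q>0$ there.

\emph{The region $|x|\ge2$.} Here $u_0'=(x^2-2)^{-1}$, so $u_0''\ne0$ and $|u_0'''|\le C|u_0''|$. This settles the case $|x|\ge3$. On $\{2\le|x|\le3\}$, we have $U-u_0\to0$ as $\rho_0\to\infty$, uniformly together with the derivatives up to order three. Indeed, $G-(x^2-3)=\beta^{-1}\log(1+e^{-\beta(x^2-3)})$ tends to zero there with its derivatives, and the pure $y$-derivatives of $U$ are controlled by \eqref{YDER}. So $u_x\ge c$, $|\nabla w|\ge c$ and $|\nabla T|\le C$ on this set when $\rho_0$ is large.

These estimates also show that $\nabla u$ and $\Delta u$ are bounded. Lemma \ref{BUILD} gives $\RR\ge0$ and $|g_\zeta|\le C'\log(2+|y|)$. Finally, passing to $u(\lambda x,\lambda y)$ with $\lambda>0$ small multiplies $g_\zeta$ by $\lambda$ and preserves the sign of $\RR$.
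\end{proof}

\begin{proof}[Proof of Theorem \ref{SHARP}(iii)]
We construct a graph that becomes vertical at infinity. Let $\chi\in C_c^\infty((-\frac34,\frac34))$ satisfy $\chi(t)=t$ for $|t|\le\frac12$. For $|t|<1$ and a small $h_0>0$, set
\[
\psi(t):=\frac{t^5}{1-t^2},\qquad h(y):=\frac{h_0}{\cosh y},\qquad\Psi(t,y):=\psi(t)+h(y)\chi(t).
\]
The power series of $\psi$ shows that $|\psi''|\ge\psi'>0$ for $t\ne0$. For small $h_0$ we have $\Psi_t>0$, so the relation $\Psi(u(x,y),y)=x$ defines a smooth function $u:\R^2\to(-1,1)$ with $u_x>0$. We use $(t,y)$, with $t=u$, as coordinates, and write $\bar\nabla$ for the gradient in these variables. Since $T$ is the mean curvature of the surface $\{x=\Psi(t,y)\}$,
\[
w=\frac{\sqrt{1+\Psi_y^2}}{\Psi_t},\qquad T=-\frac{(1+\Psi_y^2)\Psi_{tt}-2\Psi_t\Psi_y\Psi_{ty}+(1+\Psi_t^2)\Psi_{yy}}{(1+|\bar\nabla\Psi|^2)^{3/2}} .
\]
We verify the hypotheses of Lemma \ref{BUILD} with $\beta=1$.

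For $|t|\le\frac34$, each derivative of $\Psi$ is bounded and $w\ge c$. The chain rule gives
\[
|\nabla T|\le Cw\qquad\text{and}\qquad|\nabla w|\ge cw\,|\bar\nabla\log w| .
\]
If $\frac12\le|t|\le\frac34$, then $|\partial_t\log w|\ge\frac12$ for small $h_0$. If $|t|\le\frac12$, then $\log w=-\log(\psi'+h)+\frac12\log(1+t^2h'^2)$, and the gradient of the last term is at most $Ch_0|h'|$. Hence, for small $h_0$,
\[
|\bar\nabla\log w|\ge c\,\frac{|\psi''|+|h'|}{\psi'+h}.
\]
The right hand side vanishes only at the origin. It is bounded below by a positive constant for $|y|\ge1$, because $|h'|=h|\tanh y|$.

For $\frac34\le|t|<1$, both $w=1/\psi'$ and $T=-\psi''(1+\psi'^2)^{-3/2}$ depend on $t$ only. Since $\psi$ has simple poles at $\pm1$,
\[
\frac{|\nabla T|}{|\nabla w|}=\frac{|T_t|}{|w_t|}\le\frac{|\psi'''|}{\psi'|\psi''|}+\frac{3|\psi''|}{\psi'^2}\le C .
\]
Finally, for $y=0$ and small $t$ we have $\Psi_y=0$, $\Psi_{yy}=-h_0t$ and $\Psi_{tt}=O(t^3)$. So $\partial_\nu T=T_t/\Psi_t>0$ at the origin, and Lemma \ref{BUILD} applies.
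\end{proof}

\begin{proof}[Proof of Corollary \ref{DRIFT}]
Take $Su:=b$ and $g(\zeta,\eta):=\Phi'(|\zeta|^2)\,\eta\cdot\zeta$. Then
$g_\zeta=\Lambda\,(b\cdot\nu)\nu+\Phi'\,\Pi b$.
The two terms containing $f$ in \eqref{REM} cancel, and
\[
\RR_n=2w^4\Phi'\Big(\nu\cdot Db\,\nu+\frac{(b\cdot\nu)^2}{n-1}\Big)\ge0 .
\]
By \eqref{H3}, the ratio $\Lambda/\Phi'$ is bounded on $\{w\ge s\}$ for each $s>0$. On this set $|g_\zeta|\le C_s|b|\,w\Phi'$, which gives \eqref{H2}. The conclusion follows from Theorem \ref{MAIN}.
\end{proof}

\section{Proof of Theorem \ref{RIGID}}\label{S6}

Once \eqref{GRAD} is known, the case of equality is a local matter, and it can be read from \eqref{I1}.

\begin{proof}[Proof of Theorem \ref{RIGID}]
By \eqref{XJ}, identity \eqref{I1} has the form
\[
\dv(\mathcal M\nabla Z)+\mathcal B\cdot\nabla Z=\frac{\RR_n}{2w^3a}+|A^\circ|^2\ge0\qquad\text{in }\Omega,
\]
where $\mathcal M$ is a positive definite $C^1$ matrix field and $\mathcal B$ is continuous. By Theorem \ref{MAIN}, $Z\le0$, and $Z$ vanishes at a point of $\Omega$. The strong maximum principle gives $Z=0$ in $\Omega$. Therefore $\RR_n$, $A^\circ$, $X$ and $\sigma$ vanish in $\Omega$, and \eqref{DNU} becomes
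\begin{equation}\label{UMB}
D\nu=\kappa\,\Pi,\qquad\text{where }\kappa:=\frac H{n-1}.
\end{equation}
If $\RR\ge0$, then $\RR_n=0$ forces $g=0$. In this case $H=0$ by \eqref{KK}, and $\nu$ is constant.

Suppose now that $n\ge3$. Taking the divergence of \eqref{UMB} and using \eqref{I3}, we get
\[
(n-1)\nabla\kappa=\Pi\nabla\kappa-(n-1)\kappa^2\nu .
\]
The tangential part reads $(n-2)\Pi\nabla\kappa=0$, so $\nabla\kappa=-\kappa^2\nu$. By uniqueness for ordinary differential equations along paths in $\Omega$, either $\kappa\equiv0$ or $\kappa$ never vanishes. In the first case $\nu$ is a constant vector $e$. In the second,
\[
D\big(x-\nu/\kappa\big)=\mathrm{Id}-\Pi-\nu\otimes\nu=0,
\]
so $\nu=\kappa\,(x-x_*)$ for a point $x_*\notin\Omega$.

In all these cases $\nu=\pm\nabla d$ in $\Omega$, with a fixed sign and with $d$ as in the statement. Since $Z=0$, we have $w=W(u)$, where $W:=E^{-1}\circ F$ is continuous and positive on the interval $u(\Omega)$. If $\Theta'=1/W$, then $\nabla(\Theta(u))=\nu$. Hence $u=\varphi(d)$ in $\Omega$, for a $C^1$ function $\varphi$ with $\varphi'\ne0$ on the open interval $I:=d(\Omega)$.

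The set $\{d\in I\}$ is connected and contains $\Omega$. At any of its points lying in $\overline\Omega$ we have $|\nabla u|=|\varphi'(d)|>0$ by continuity, so that point belongs to $\Omega$. Thus $\Omega$ is open and closed in $\{d\in I\}$, and the two sets coincide.
\end{proof}

\begin{rem}\label{PLANE}
The solution $u=(1+|x|^2)^{-1}$, with the data \eqref{MODEL}, realizes the radial alternative in every dimension. In the plane there are further cases of equality. Let $\mathcal K\subset\R^2$ be a smooth convex body, and let $u:=(1+\operatorname{dist}(\cdot,\mathcal K)^2)^{-1}$. Take $\Phi(r)=r$, $f$ as in \eqref{MODEL}, $g(\zeta,\eta)=\eta$, and $Su=\Delta u-f(u)$ outside $\mathcal K$. Then $P\equiv0$. Since $A^\circ=0$ when $n=2$, identity \eqref{I1} shows that $\RR_2=0$. So all the hypotheses of Theorem \ref{MAIN} hold, but $u$ is neither one-dimensional nor radial unless $\mathcal K$ is a disk.
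\end{rem}

\end{document}
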